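\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak g}
\newcommand{\Lv}{\mathcal L}
\newcommand{\db}{\overline\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\centerline{\bf BOUNDED EXHAUSTION FUNCTIONS FOR DOMAINS}
\centerline{\bf IN COMPLEX HOMOGENEOUS SPACES}
\vskip10pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The second variation formula of Yamaguchi \cite{Y} and Levenberg--Yamaguchi \cite{LY} shows that the Robin constant of a pseudoconvex family of domains is superharmonic in the parameter. Kim, Levenberg and Yamaguchi \cite{KLY} applied this to a smoothly bounded pseudoconvex domain $D$ in a manifold $M$ on which a complex Lie group $G$ acts transitively. To each $z\in D$ they attach the open set
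\begin{equation}\label{Dz}
D(z)=\{g\in G: gz\in D\}.
\end{equation}
These sets are right translates of one another, and their Robin constants at the identity yield a plurisubharmonic exhaustion of $D$. Wherever its Levi form degenerates, the equality case of the variation formula produces a flow preserving $D(z)$. The generators of such flows form a Lie algebra, which describes the failure of $D$ to be Stein. See \cite{Hi,U,GMO} for other approaches to this Levi problem.

This paper concerns a question not treated there: {\it which pseudoconvex domains in a homogeneous space have a bounded exhaustion function?} We call $D$ {\it hyperconvex} if it carries a smooth strictly plurisubharmonic function $\psi<0$ which tends to $0$ at $\partial D$. Let $\delta$ be the distance to $\partial D$. If in addition $C^{-1}\delta^a\le-\psi\le C\delta^a$ for some $a,C>0$, we call $\psi$ a {\it Diederich--Forn\ae ss function}. The following is known.

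\begin{theorem}\label{known}
A pseudoconvex domain with Lipschitz boundary which is bounded in $\C^n$, or is a proper subdomain of $\PP^n$, has a Diederich--Forn\ae ss function.
\end{theorem}

For $C^2$ boundaries this is due to Diederich--Forn\ae ss \cite{DF} in $\C^n$ and to Ohsawa--Sibony \cite{OS} in $\PP^n$. The Lipschitz cases are due to Harrington \cite{H1,H2}. In $\C^n$, hyperconvexity was obtained under successively weaker assumptions in \cite{KR,D1,Ch}, and recently for continuous boundaries \cite{WY,Hz}; see \cite{NRS} for domains in Stein manifolds.

These results need one of two things: a strictly plurisubharmonic function near $\overline D$, or Takeuchi's inequality $i\partial\db(-\log\delta)\ge c\,\omega$ \cite{T}, which comes from the positive bisectional curvature of $\PP^n$. Neither is available in the other Grassmannians, in products, or in tori. There the conclusion can fail: Ohsawa \cite{O} found a Stein domain with real-analytic boundary, in the product of $\PP^1$ and an elliptic curve, which is not hyperconvex. Sibony \cite{Si} gave sufficient conditions in terms of positive currents on the boundary. As far as we know, the question has remained open even for the Grassmannian $G(2,4)$. We answer it for every homogeneous space, compact or not, K\"ahler or not.

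\begin{theorem}\label{main}
Let $D$ be a relatively compact pseudoconvex domain with nonempty $C^2$ boundary in a complex homogeneous manifold. The following are equivalent:
\begin{enumerate}
\item $D$ is hyperconvex;
\item $D$ has a Diederich--Forn\ae ss function;
\item every holomorphic map $\C\to\overline D$ is constant;
\item $\overline D$ contains no nonconstant orbit of a complex one-parameter subgroup of $G$.
\end{enumerate}
\end{theorem}

Along the way we obtain the following.
\begin{enumerate}
\item[(a)] Condition 4 implies a substitute for Takeuchi's inequality, with no assumption on $\partial D$ (section 3).
\item[(b)] Condition 4 implies hyperconvexity for Lipschitz boundaries, and gives a Diederich--Forn\ae ss function for $C^1$ boundaries (section 5).
\item[(c)] Every Stein domain with $C^1$ boundary in a flag manifold has a Diederich--Forn\ae ss function (section 7).
\item[(d)] Every proper pseudoconvex subdomain with Lipschitz boundary of a Grassmannian is hyperconvex (section 7).
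\end{enumerate}

The plan is that of \cite{KLY}: a variation formula for the family (\ref{Dz}), a rigidity lemma, and a Lie algebra. The new difficulty is that the Levi form may degenerate only in the limit, as $z$ tends to $\partial D$. For this reason, in section 2 we replace the Robin constant by a weighted Bergman kernel. Its variation is computed as in Berndtsson \cite{B1,B2}; see also Maitani--Yamaguchi \cite{MY}. A fixed part of the mass of this kernel stays in a compact subset of $G$, so there is a nonzero limit measure. The rigidity lemma in section 3 shows that the support of this measure is invariant under a flow.

The result is a uniformly strictly plurisubharmonic function of logarithmic growth. It need not differ from $-\log\delta$ by a bounded function, as the argument of \cite{OS} requires. Sections 4 and 5 overcome this. Section 6 shows that condition 3 is necessary, and section 7 treats flag spaces.

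\section{The variation formula.}

Let $M$ be a connected complex manifold on which a connected complex Lie group $G$ of dimension $N$ acts holomorphically and transitively. Passing to the universal cover, we take $G$ simply connected; then $G$ is Stein \cite{MM}. Let $\g$ be its Lie algebra, with a Hermitian norm, and let $\mathfrak h_z$ be the isotropy algebra of $z\in M$. Fix a Hermitian form $\omega$ on $M$.

Throughout, $D\Subset M$ is a domain with $\partial D\ne\emptyset$ which is pseudoconvex, i.e., locally Stein. Each $D(z)$ is then locally Stein in $G$, hence Stein \cite{DG}. We write
$$\Lv f=i\partial\db f,\qquad |\partial f|^2=i\partial f\wedge\db f$$
for real functions $f$. Inequalities between such forms are meant in the sense of currents. The letters $c,C$ denote positive constants independent of the point of $D$.

By Ado's theorem there is a holomorphic representation $\pi$ of $G$ with injective differential. Using the Hilbert--Schmidt norm, put
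$$\varphi(g)=\kappa\log\bigl(1+\|\pi(g)\|^2\bigr),\qquad \kappa>0.$$
This function is strictly plurisubharmonic. For $b$ near the identity $e$, the function $\varphi(gb)-\varphi(g)$ and its derivatives in $b$ are bounded uniformly in $g\in G$.

Take a coordinate ball $B=\{|x|<1\}\Subset G$ centered at $e$, and $\beta\in C_0^\infty(B)$ with $0\le\beta\le1$ and $\beta=1$ near $e$. We fix $\kappa$ so large that $\varphi_1=\varphi+2N\beta\log|x|$ satisfies $\Lv\varphi_1\ge\frac12\Lv\varphi$.

Let $dg$ be the right Haar measure. It is the volume form of a nowhere vanishing holomorphic $N$-form, so the H\"ormander--Demailly theorem \cite[Ch.~VIII]{D2} reads as follows. Let $\Omega\subset G$ be Stein, let $\Lv\phi\ge\varepsilon\Lv\varphi$, and let $\alpha$ be a $\db$-closed $(0,1)$-form on $\Omega$. Then $\db s=\alpha$ has a solution with
\begin{equation}\label{hor}
\int_\Omega|s|^2e^{-\phi}dg\le\frac1\varepsilon\int_\Omega|\alpha|^2e^{-\phi}dg,
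\end{equation}
provided the right side is finite. Here $|\alpha|$ is taken in the metric $\Lv\varphi$.

For $z\in D$ let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(D(z),e^{-\varphi}dg)$, and let $\Pi$ be the orthogonal projection onto the holomorphic functions. Define
$$u(z)=\log\sup\{|f(e)|^2: f\ \mbox{holomorphic on } D(z),\ \|f\|\le1\},$$
and let $k=k_z$ be an extremal function, with $\|k\|=1$.

\begin{lemma}\label{loc}
The function $u$ is continuous on $D$, and
$$-C\le u\le C+2N\log(1/\delta),\qquad \int_{D(z)\cap B}|k_z|^2e^{-\varphi}dg\ge c .$$
\end{lemma}

\noindent{\bf Proof}. Let $f$ be holomorphic and square integrable on $D(z)\cap B$. Solve $\db s=f\,\db\beta$ on $D(z)$ by (\ref{hor}) with $\phi=\varphi_1\le\varphi$. The pole of $\varphi_1$ forces $s(e)=0$. So $\tilde f=\beta f-s$ is holomorphic on $D(z)$, with
$$\tilde f(e)=f(e),\qquad \|\tilde f\|^2\le C\int_{D(z)\cap B}|f|^2e^{-\varphi}dg .$$
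Taking $f=1$ gives $u\ge-C$. Taking $f=k$ gives the last inequality, because $\|\tilde f\|\ge1$ by extremality. The upper bound follows from the mean value inequality, since $D(z)$ contains a ball of radius $c\,\delta(z)$ about $e$.

Finally, $D(bz)=D(z)b^{-1}$ and $dg$ is right invariant. Hence
\begin{equation}\label{transl}
e^{u(bz)}=\sup_f\ |f(b)|^2\Big/\int_{D(z)}|f(g)|^2e^{-\varphi(gb^{-1})}dg ,
\end{equation}
where $f\not\equiv0$ is holomorphic on $D(z)$ with $\|f\|<\infty$. As $\varphi(gb^{-1})\to\varphi(g)$ uniformly when $b\to e$, continuity follows. \hfill$\Box$

\smallskip
We let $\eta\in\g$ act on functions as a left-invariant field: $\eta f$ and $\overline\eta f$ are the derivatives $\partial/\partial t$ and $\partial/\partial\overline t$ of $f(g\exp t\eta)$ at $t=0$. On smooth functions $\chi$ with $\|\chi\|,\|\db\chi\|<\infty$, consider the Hermitian form
$$Q(\chi,\chi')=\langle\db\chi,\db\chi'\rangle-\langle\chi-\Pi\chi,\chi'-\Pi\chi'\rangle .$$
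By (\ref{hor}) with $\phi=\varphi$, it is positive semidefinite. Put
$$\chi_0=(\eta\varphi)k,\qquad k'=\Pi\chi_0,\qquad Q_z(\eta)=Q(\chi_0,\chi_0)\ge0 .$$
Since $\eta\varphi$ is bounded, $\|k'\|\le C|\eta|$. The form $\db(\eta\varphi)$ is dual to $\eta$ in the metric $\Lv\varphi$, so
\begin{equation}\label{dual}
\|\db\chi_0\|^2=\int_{D(z)}(\eta\overline\eta\varphi)|k|^2e^{-\varphi}dg<\infty,\qquad
\langle\db\chi_0,\db\chi\rangle=\langle k,\overline\eta\chi\rangle .
\end{equation}

\begin{theorem}\label{var}
Let $z\in D$ and $\eta\in\g$.
\begin{enumerate}
\item There is a smooth function $\lambda(t)$ near $0\in\C$ with $\lambda(t)\le u(\exp(t\eta)z)$, $\lambda(0)=u(z)$ and
$$\frac{\partial^2\lambda}{\partial t\,\partial\overline t}(0)=Q_z(\eta).$$
\item For $b\in C_0^\infty(G)$ and $f$ holomorphic on $D(z)$,
\begin{equation}\label{defect}
\Bigl|\int_{D(z)}\bigl((\eta b)\,k+b\,k'\bigr)\overline f\,dg\Bigr|\le C_b\,\|f\|\,Q_z(\eta)^{1/2},
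\end{equation}
where $C_b$ depends only on $b$.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof}. We test (\ref{transl}) with $k-tk'$. Set
$$n(t)=\int_{D(z)}|k-tk'|^2e^{-\varphi(g\exp(-t\eta))}dg,\qquad
\lambda(t)=\log\frac{|(k-tk')(\exp t\eta)|^2}{n(t)} .$$
Then $\lambda(t)\le u(\exp(t\eta)z)$, with equality at $0$. The logarithm of the numerator is harmonic near $0$. The bounds on $\varphi$ allow differentiation under the integral sign, and we find
$$n(0)=1,\qquad n_t(0)=\langle\chi_0-k',k\rangle=0,$$
$$n_{t\overline t}(0)=\|\chi_0-k'\|^2-\int_{D(z)}(\eta\overline\eta\varphi)|k|^2e^{-\varphi}dg=-Q_z(\eta).$$
This proves 1.

For 2, we may assume $\|f\|<\infty$. Take $\chi=\overline b\,e^{\varphi}f$. By (\ref{dual}),
$$Q(\chi_0,\chi)=\langle k,\overline\eta\chi\rangle-\langle(\eta\varphi)k-k',\chi\rangle=\int_{D(z)}\bigl((\eta b)k+bk'\bigr)\overline f\,dg .$$
Also $Q(\chi,\chi)\le\|\db\chi\|^2\le C_b^2\|f\|^2$. The Cauchy--Schwarz inequality for $Q$ gives (\ref{defect}). \hfill$\Box$

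\begin{remark}{\rm
The test function $b$ need not vanish on $\partial D(z)$, yet (\ref{defect}) has no boundary term. This is what allows us to pass to a limit with no information about $\partial D$.}
\end{remark}

\section{Rigidity.}

We regard $|k_z|^2dg$ as a measure on $G$ which vanishes off $D(z)$. These measures have uniformly bounded mass on each compact set.

\begin{lemma}[Rigidity]\label{rigid}
Let $z_j\in D$ tend to $z\in\overline D$, and suppose that $|k_{z_j}|^2dg$ converges weakly to a measure $m$ with support $S$. Then:
\begin{enumerate}
\item $S\ne\emptyset$, and $gz\in\overline D$ for all $g\in S$;
\item if $\eta_j\to\eta$ in $\g$ and $Q_{z_j}(\eta_j)\to0$, then $S\exp(t\eta)=S$ for all $t\in\C$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof}. By Lemma \ref{loc}, $m(\overline B)>0$. If $gz\notin\overline D$, then a neighborhood of $g$ misses $D(z_j)$ for large $j$. This proves 1.

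For 2, let $k_j,k_j'$ be the functions of section 2 for $(z_j,\eta_j)$. Along a subsequence we have weak limits
$$k_j'\overline{k_j}\,dg\to m',\qquad |k_j'|^2dg\to m''.$$
Since $dg$ is right invariant, the action of $\eta$ on densities extends to measures by $(\eta m)(b)=-m(\eta b)$. Apply (\ref{defect}) with $f=k_j$ and with $f=k_j'$, and let $j\to\infty$. We obtain
$$\eta m=m',\qquad \eta\,\overline{m'}=m'' .$$
Hence $\overline\eta m=\overline{m'}$ and $\eta\overline\eta m=m''$. For each $a\in\C$, the limit of the positive measures $|ak_j+k_j'|^2dg$ is therefore
\begin{equation}\label{pos}
|a|^2m+a\,\overline\eta m+\overline a\,\eta m+\eta\overline\eta m\ \ge0 .
\end{equation}

Let $\tau_\varepsilon\ge0$ be a smooth approximate identity on $G$ with supports shrinking to $e$, and put
$$m_\varepsilon(g)=\int\tau_\varepsilon(gx^{-1})\,dm(x).$$
This regularization commutes with right translations, so the smooth function $m_\varepsilon\ge0$ also satisfies (\ref{pos}). Fix $g$ and let $F(t)=m_\varepsilon(g\exp t\eta)$. Then (\ref{pos}) says that $|e^{at}|^2F(t)$ is subharmonic on $\C$ for every $a$. Thus $\log F$ is subharmonic or identically $-\infty$. In particular, if $F$ vanishes near $0$, it vanishes everywhere.

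Now let $g_0\notin S$. There is a neighborhood $V$ of $g_0$ on which $m_\varepsilon=0$ for all small $\varepsilon$. By the above, $m_\varepsilon=0$ on the open set $V\exp(\C\eta)$, and so $m=0$ there. Hence $G\setminus S$ is invariant under the flow, and so is $S$. \hfill$\Box$

\begin{theorem}\label{dich}
For any pseudoconvex domain $D\Subset M$, at least one of the following holds.
\begin{enumerate}
\item[I.] $\Lv u\ge c\,\omega$ on $D$ for some $c>0$.
\item[II.] $\overline D$ contains an orbit $Jx$, where $J$ is a connected complex Lie subgroup of $G$ whose Lie algebra strictly contains $\mathfrak h_x$.
\end{enumerate}
In particular, I holds under condition 4 of Theorem \ref{main}.
\end{theorem}

\noindent{\bf Proof}. Let $c_0$ be the infimum of $Q_z(\eta)$ over all $z\in D$ and all unit vectors $\eta\perp\mathfrak h_z$.

Suppose $c_0>0$, and let a $C^2$ function touch $u$ from above at $z$. By Theorem \ref{var}, its Levi form is at least $c_0$ on the tangent vector of each curve $\exp(t\eta)z$ with $\eta$ as above. These vectors have bounded length and represent all directions. So $\Lv u\ge c\,\omega$ in the viscosity sense. Since $u$ is continuous, I follows.

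Suppose $c_0=0$. Choose $z_j$ and unit vectors $\eta_j\perp\mathfrak h_{z_j}$ with $Q_{z_j}(\eta_j)\to0$. We may assume that $z_j\to z$, that $\eta_j\to\eta\notin\mathfrak h_z$, and that Lemma \ref{rigid} applies. The group $\{b\in G:Sb=S\}$ is closed. Let $\mathfrak s$ be its real Lie algebra. Then $\mathfrak j=\mathfrak s\cap i\mathfrak s$ is a complex Lie subalgebra, and $\eta\in\mathfrak j$.

Any $\eta'\in\mathfrak h_z$ is a limit of vectors $\eta_j'\in\mathfrak h_{z_j}$. The function $u(\exp(t\eta_j')z_j)$ is constant, so Theorem \ref{var} gives $Q_{z_j}(\eta_j')=0$. Hence $\eta'\in\mathfrak j$ by Lemma \ref{rigid}, and $\mathfrak j\supsetneq\mathfrak h_z$.

Let $J_0$ be the connected subgroup with Lie algebra $\mathfrak j$, and take $g\in S$. Then $gJ_0z\subset\overline D$. This is II, with $x=gz$ and $J=gJ_0g^{-1}$. \hfill$\Box$

\section{Boundary distance functions.}

We use the local maximum principle for pseudoconcave sets \cite{Sl}: if a closed subset $K$ of an open set in $\C^2$ has locally pseudoconvex complement, then no smooth strictly plurisubharmonic function has a local maximum on $K$. The next lemma is a standard consequence.

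\begin{lemma}\label{max}
Let $U$ be a complex manifold, and let $O\subset U\times(\C^l\setminus\{0\})$ be open. Let $K$ be closed in $O$, with $O\setminus K$ locally pseudoconvex in $O$. Let $\Phi$ be continuous on $O$ and plurisubharmonic on each slice $O\cap(U\times\C\xi)$. Suppose that
$$F(z)=\sup\{\Phi(z,\xi):(z,\xi)\in K\}$$
is continuous, and that for each $z$ the maximizers form a nonempty compact set. Then $F$ is plurisubharmonic.
\end{lemma}

\noindent{\bf Proof}. Otherwise there are a holomorphic disk in $U$ and a smooth strictly subharmonic function $q$ on it such that $F+q$ has a strict local maximum at some point $z_0$. Let $\xi_0$ be a maximizer for $z_0$. Let $V$ be a small relatively compact neighborhood of the set of $\lambda\in\C$ for which $\lambda\xi_0$ is a maximizer.

Take a small disk $\Delta$ about $z_0$. On the part of $K$ in $\overline\Delta\times\overline V\xi_0$, the function $\Phi+q$ attains its maximum, and does so at no boundary point. The same is true after adding $\varepsilon|\lambda|^2$ and smoothing slightly. This contradicts the local maximum principle. \hfill$\Box$

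\smallskip
Rescale the norm on $\g$ so that $\xi\mapsto\exp(\xi)z$ is a submersion on $\{|\xi|\le1\}$ for all $z\in\overline D$. Define
$$d(z)=\min\bigl(1/3,\ \inf\{|\xi|:\exp(\xi)z\notin D\}\bigr),\qquad v=-\log d\ge1 .$$
Then $v=\log(1/\delta)+O(1)$. The set $\{(z,\xi):\exp(\xi)z\in D\}$ is locally pseudoconvex. By the submersion property, its fibers over $z$ vary continuously in $\{|\xi|<1\}$. So $v$ is continuous, and Lemma \ref{max} with $\Phi=-\log|\xi|$ shows that it is plurisubharmonic.

From now on $\partial D$ is at least Lipschitz. The existence statement in the next lemma is a local form of Harrington's theorem \cite{H1}; we include a short proof.

\begin{lemma}\label{local}
Near each point of $\partial D$ there is a continuous plurisubharmonic function $\rho$ on $D$ with $c\,\delta^{1/4}\le-\rho\le C\delta^{1/4}$. A holomorphic map from a connected Riemann surface to $\overline D$ has its image in $D$ or in $\partial D$.
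\end{lemma}

\noindent{\bf Proof}. In suitable coordinates $D=\{y(z)>0\}$, where $y(z)=\im z_n-l(z',\re z_n)$ and $l$ is Lipschitz. So $y$ is comparable to $\delta$. Fix a small $r>0$, let $e_n$ be the last coordinate vector, and put
$$K_z=\{\lambda\in\C:|\lambda|<r,\ z-i\lambda e_n\notin D\}.$$
For $z\in D$ near the given point, $K_z$ misses $(-\infty,0]$, contains $y(z)$, and lies in $\{|\lambda|\ge c\,y(z)\}$. It varies continuously with $z$. Define
$$\rho(z)=\max\{-\re\lambda^{1/4}:\lambda\in K_z\}$$
with the principal branch. Since $\re\lambda^{1/4}\ge|\lambda|^{1/4}/\sqrt2$, the maximizers satisfy $|\lambda|\le4y(z)$. The estimates follow, and Lemma \ref{max} shows that $\rho$ is plurisubharmonic.

Extend $\rho$ by $0$ to $\partial D$. If $f$ is holomorphic with values in $\overline D$, then $\rho\circ f$ is locally the uniform limit of the subharmonic functions $\rho(f+i\varepsilon e_n)$. By the maximum principle, the closed set $f^{-1}(\partial D)$ is open. \hfill$\Box$

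\smallskip
The functions below are locally smooth functions of the coordinates and of finitely many continuous plurisubharmonic functions. The chain rule for $\Lv$ holds for them, because the mollifications of a continuous plurisubharmonic function converge locally uniformly and in $W^{1,2}_{\rm loc}$.

\begin{lemma}\label{p}
Let $w$ be continuous and plurisubharmonic in $D$ near $\partial D$, with $w-v$ bounded. Then near $\partial D$ there is a bounded continuous function $p$ with
\begin{equation}\label{peq}
\Lv p\ge c\,(|\partial w|^2+|\partial p|^2)-C(\omega+\Lv w).
\end{equation}
\end{lemma}

\noindent{\bf Proof}. Cover $\partial D$ by finitely many open sets $U_i'\Subset U_i$ such that Lemma \ref{local} gives a function $\rho_i$ near $\overline U_i$. Put $\sigma_i=-4\log(-\rho_i)$. Then $\Lv\sigma_i\ge\frac14|\partial\sigma_i|^2$, and $b_i=\sigma_i-w$ is bounded. Thus
$$\Lv e^{b_i}=e^{b_i}\bigl(\Lv\sigma_i-\Lv w+|\partial b_i|^2\bigr)\ge c\,(|\partial w|^2+|\partial b_i|^2)-C\Lv w .$$
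Choose smooth functions $\beta_i\le0$ which vanish on $U_i'$ and are very negative near $\partial U_i$. Each $p_i=e^{b_i}+\beta_i$ satisfies (\ref{peq}) on $U_i\cap D$.

Let $p$ be a regularized maximum \cite[Ch.~I, \S5]{D2} of the $p_i$ defined at the given point. The function $p_i$ does not contribute near $\partial U_i$. A regularized maximum is convex, and its partial derivatives $\mu_i\ge0$ have sum $1$. Hence $\Lv p\ge\sum\mu_i\Lv p_i$ and $|\partial p|^2\le\sum\mu_i|\partial p_i|^2$, which gives (\ref{peq}). \hfill$\Box$

\section{Bounded exhaustion functions.}

Throughout this section we assume alternative I of Theorem \ref{dich}. Adding a constant to $u$, we have by Lemma \ref{loc}
\begin{equation}\label{ueq}
\Lv u\ge c\,\omega,\qquad 0\le u\le C_0v\qquad\mbox{on } D.
\end{equation}

It is enough to construct a continuous strictly plurisubharmonic $\psi<0$ near $\partial D$ with the required decay. Indeed, take $T_1$ large and let $-\mu$ be the maximum of $\psi$ on $\{v=T_1\}$. Take $T_2>T_1$ with $\psi>-\mu/3$ on $\{v\ge T_2\}$. For small $\varepsilon>0$, use $\varepsilon u-\mu/2$ on $\{v\le T_1\}$, its maximum with $\psi$ on $\{T_1\le v\le T_2\}$, and $\psi$ on $\{v\ge T_2\}$. Richberg's theorem \cite[Ch.~I, \S5]{D2} then gives a smooth strictly plurisubharmonic function comparable to this one.

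\begin{theorem}\label{lip}
If I holds and $\partial D$ is Lipschitz, then $D$ is hyperconvex. The exhaustion $\psi$ can be chosen with $-\psi$ comparable to $\exp(-a\sqrt{\log(1/\delta)})$ near $\partial D$, for some $a>0$.
\end{theorem}

\noindent{\bf Proof}. Let $q=u/v\in[0,C_0]$. Applying $\Lv$ to $u=qv$ and using (\ref{ueq}), we get
$$\Lv q\ge\frac{c\,\omega-C_0\Lv v}{v}-\frac12|\partial q|^2-\frac{2|\partial v|^2}{v^2}.$$
Hence the bounded function $R=e^q$ satisfies
$$\Lv R\ge c_1\Bigl(\frac\omega v+|\partial R|^2\Bigr)-C_1\Bigl(\frac{\Lv v}{v}+\frac{|\partial v|^2}{v^2}\Bigr).$$
Take $p$ from Lemma \ref{p} with $w=v$. Put $P=p/v$ and $\Gamma=|\partial v|^2+|\partial p|^2$. For large $v$,
$$\Lv P\ge\frac{c_2\Gamma-C_2(\omega+\Lv v)}{v},\qquad |\partial P|^2\le\frac{C\,\Gamma}{v^2}.$$
Now let
$$E=a\sqrt v+bP+sR,\qquad s=\frac{c_1}3,\quad b=\frac{sc_1}{2C_2},\quad a=\sqrt{bc_2}.$$
Since $|\partial E|^2\le3\bigl(a^2|\partial v|^2/(4v)+b^2|\partial P|^2+s^2|\partial R|^2\bigr)$, we obtain
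\begin{align*}
\Lv E-|\partial E|^2\ \ge\ &\Bigl(\frac a{2\sqrt v}-\frac Cv\Bigr)\Lv v+(sc_1-bC_2)\frac\omega v+(sc_1-3s^2)|\partial R|^2\\
&+\Bigl(bc_2-\frac{3a^2}4-\frac C{\sqrt v}\Bigr)\frac\Gamma v .
\end{align*}
For large $v$ the right side is at least $sc_1\omega/(2v)$. So $\psi=-e^{-E}$ is strictly plurisubharmonic near $\partial D$. As $E=a\sqrt v+O(1)$, it has the stated decay. \hfill$\Box$

\smallskip
A $C^1$ boundary looks like a half-space at all small scales. This lets us carry the positivity of $u$ from one fixed range of distances to all smaller distances.

\begin{theorem}\label{C1}
If I holds and $\partial D$ is of class $C^1$, then $D$ has a Diederich--Forn\ae ss function.
\end{theorem}

\noindent{\bf Proof}. We divide the proof into four steps. Put $C_3=5C_0+1$ and $\mu=e^{C_3+1}$.

\smallskip
{\it $1^{st}$ step.} {\it There is $r>0$ with the following property. Suppose that $z\in D$, $\exp(\xi)z\notin D$, $|\xi|\le\mu\,d(z)$, $A\ge1$ and $A|\xi|\le r$. Then $\exp(-A\xi)z\in D$ and $d(\exp(-A\xi)z)\ge cA|\xi|$.}

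\smallskip
Let $\varrho$ be a $C^1$ defining function, so that $-\varrho$ is comparable to $d$ on $D$. Uniformly for $z\in\overline D$ we have
$$\varrho(\exp(\xi)z)=\varrho(z)+\ell_z(\xi)+o(|\xi|)$$
with $\ell_z$ real linear. From $\varrho(\exp(\xi)z)\ge0$ and $-\varrho(z)\ge c|\xi|$ we get $\ell_z(\xi)\ge c|\xi|/2$, if $r$ is small. Then
$$\varrho(\exp(-A\xi)z)\le-A\ell_z(\xi)+o(A|\xi|)\le-cA|\xi|/4 .$$

\smallskip
{\it $2^{nd}$ step.} {\it For all large $L$ and all integers $j\ge3$ there is a continuous function $F_j$ on $U_j=\{|v-jL|<L\}$ with}
$$v\le F_j\le v+C_3,\qquad \Lv F_j\ge c_4\,\omega/L ,$$
{\it where $c_4>0$ is independent of $L$ and $j$.}

\smallskip
Let $A=e^{(j-3)L}$, and define
$$\Phi(z,\xi)=-\log|\xi|+\frac{u(\exp(-A\xi)z)+|A\xi|^2}{L},$$
$$F_j(z)=\max\{\Phi(z,\xi):\exp(\xi)z\notin D,\ |\xi|\le\mu\,d(z)\}.$$
For the vectors $\xi$ occurring here we have $|\xi|\ge d(z)$, so $e^{-4L}\le A|\xi|\le\mu e^{-2L}$. If $L$ is large, the $1^{st}$ step shows that $\exp(-A\xi)z$ is a point of $D$ at which $v\le5L$. By (\ref{ueq}), the second term of $\Phi$ lies in $[0,C_3]$.

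It follows that $v\le F_j\le v+C_3$, and that every maximizer satisfies $|\xi|\le e^{C_3}d(z)<\mu\,d(z)$. Therefore $F_j$ is continuous, for the same reason as $v$.

Put $\zeta=A\xi$ and $y=\exp(-\zeta)z$. Then $z=\exp(\zeta)y$, so $|dz|\le C(|dy|+|d\zeta|)$ with $C$ independent of $A$. By (\ref{ueq}), the Levi form of $u(y)+|\zeta|^2$ in the variables $(z,\xi)$ is at least $2c_4\,\omega(z)$, for a constant $c_4>0$.

Near any point choose a smooth function $\tau(z)$ with $c_4\omega\le\Lv\tau\le2c_4\omega$. Since $\log|\xi|$ is harmonic on punctured lines through $0$, Lemma \ref{max} applies to $\Phi-\tau/L$ on the open set
$$O=\{(z,\xi):0<|\xi|<\mu\,d(z),\ \exp(-A\xi)z\in D\}.$$
So $F_j-\tau/L$ is plurisubharmonic, as required.

\smallskip
{\it $3^{rd}$ step.} {\it Near $\partial D$ there is a continuous function $w$ with $w-v$ bounded and $\Lv w\ge c\,\omega$.}

\smallskip
Take $p$, $c$ and $C$ from Lemma \ref{p} applied to $v$. Put $\Lambda=2C_3+2$, and on $U_j$ let
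$$w_j=F_j+v-\Lambda\Bigl(\frac vL-j\Bigr)^2+\frac{2\Lambda}{cL^2}\,p .$$
The Levi form of the third term is at least $-2\Lambda\Lv v/L-2\Lambda|\partial v|^2/L^2$. The last term compensates for the part involving $|\partial v|^2$. Hence
$$\Lv w_j\ge\Bigl(\frac{c_4}L-\frac{C'}{L^2}\Bigr)\omega+\Bigl(1-\frac{C'}L\Bigr)\Lv v ,$$
with $C'$ independent of $L$ and $j$. Fix $L$ so large that $\Lv w_j\ge c_4\,\omega/(2L)$.

On $\{v>3L\}$ let $2w$ be the maximum of those $w_j$ which are defined at the given point. By the choice of $\Lambda$, an index with $|v/L-j|$ close to $1$ gives a smaller value than the integer nearest to $v/L$. So $w$ is continuous and has the required properties.

\smallskip
{\it $4^{th}$ step.} {\it Conclusion.}

\smallskip
We now argue in the spirit of \cite{OS,H2}. Let $p$ be given by Lemma \ref{p} for this $w$. Since $\omega\le C\Lv w$, we can fix a small $b>0$ such that $w'=w+bp$ satisfies
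$$\Lv w'\ge\tfrac12\Lv w+bc\,(|\partial w|^2+|\partial p|^2)\ge c'\omega+a|\partial w'|^2$$
for some $a,c'>0$. Then $\psi=-e^{-aw'}$ is strictly plurisubharmonic near $\partial D$, and $-\psi$ is comparable to $\delta^a$. \hfill$\Box$

\section{Entire curves in the boundary.}

Let $\partial D$ be of class $C^1$, with defining function $\varrho$. For $x\in\partial D$, let $\gamma(x)\in\g^*$ be the complex linear form of norm $1$ whose real part is a positive multiple of the differential of $\xi\mapsto\varrho(\exp(\xi)x)$ at $0$. Let $\nu(x)\in\g$ be the unit vector with $\gamma(x)\nu(x)=-1$. For large $s$ the point
$$y_s(x)=\exp(e^{-s}\nu(x))\,x$$
lies in $D$, and it tends to $x$ uniformly as $s\to\infty$.

The following lemma is a version of the fact that the normal to a pseudoconvex boundary turns by a harmonic angle along a complex curve (cf.\ \cite{BF}).

\begin{lemma}\label{conormal}
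Let $f:X\to\partial D$ be a holomorphic map from a simply connected Riemann surface. Then $\gamma\circ f=a/|a|$ for a holomorphic map $a:X\to\g^*\setminus\{0\}$.
\end{lemma}

\noindent{\bf Proof}. Locally $a$ is unique up to a positive constant, so it suffices to work on a small disk. The sets
$$W_\varepsilon=\{(\zeta,\xi):\exp(\varepsilon\xi)f(\zeta)\in D\}$$
are pseudoconvex. The set $W=\{\re\gamma(f(\zeta))\xi<0\}$ is the increasing union, as $\varepsilon_0\to0$, of the interiors of $\bigcap_{\varepsilon<\varepsilon_0}W_\varepsilon$. So $W$ is pseudoconvex.

Suppose that $\gamma(f)\xi_0\ne0$ on the disk, and let $\theta$ be its argument. Restricting $W$ to $\xi=e^\sigma\xi_0$, we see that
$$\{(\zeta,\sigma):\pi/2<\im\sigma+\theta(\zeta)<3\pi/2\}$$
is pseudoconvex. By Hartogs' theorem both $\theta$ and $-\theta$ are subharmonic, so $\theta$ is harmonic.

Let $a_0=\gamma(f)/(\gamma(f)\xi_0)$. Replacing $\xi_0$ by $\xi_0+t\xi$ shows that $\im\log(1+t\,a_0\xi)$ is harmonic for all small $t\in\C$. Differentiating at $t=0$, we find that $a_0$ is harmonic, hence smooth.

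Choose $\theta^*$ with $\theta^*+i\theta$ holomorphic, and put $a=e^{\theta^*+i\theta}a_0$. This is a smooth positive multiple of $\gamma\circ f$, and $W=\{\re a(\zeta)\xi<0\}$. At $(\zeta,0)$ the Levi form of $\partial W$ is semidefinite on $\C\,\partial_\zeta\oplus\ker a(\zeta)$ and vanishes on $\partial_\zeta$. So its mixed terms vanish: $a_{\overline\zeta}\,\xi=0$ for $\xi\in\ker a(\zeta)$. Also $a_{\overline\zeta}\,\xi_0=0$ by construction. Thus $a$ is holomorphic. \hfill$\Box$

\begin{theorem}\label{conv}
If $D$ is hyperconvex and $\partial D$ is of class $C^2$, then every holomorphic map $f:\C\to\overline D$ is constant.
\end{theorem}

\noindent{\bf Proof}. Let $\psi<0$ be a smooth strictly plurisubharmonic function tending to $0$ at $\partial D$. If $f(\C)\subset D$, then $\psi\circ f$ is constant by Liouville's theorem, and so is $f$. By Lemma \ref{local} it remains to rule out a nonconstant map $f:\C\to\partial D$.

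Let $\mathcal A(r)$ be the area of $f$ on $\Delta_r=\{|\zeta|<r\}$, and let $\ell(r)$ be the length of $f$ on $\partial\Delta_r$. By Ahlfors' inequality $\ell^2\le Cr\mathcal A'$, there is a sequence of radii along which $\ell/\mathcal A\to0$.

Take $a$ from Lemma \ref{conormal}, and let $h=\log|a|$, a smooth subharmonic function. Since $\gamma$ is of class $C^1$ and $\db(e^h\gamma\circ f)=0$, we have $|dh|\le C|df|$. Consequently
\begin{equation}\label{small}
\int_{\Delta_r}dd^ch\le C\ell(r).
\end{equation}

Fix a large $s_0$. For $b\in\mathbb R$ consider, on the set $\{h+b>s_0\}$, the map
$$\Psi_b(\zeta)=y_{h(\zeta)+b}(f(\zeta))=\exp(\xi(\zeta))f(\zeta).$$
In orthonormal coordinates $\xi=-e^{-b}\,\overline a/|a|^2$. Hence $|\xi_{\overline\zeta}|^2=2|\xi|^2h_{\zeta\overline\zeta}$, while $|d\xi|\le C|\xi||df|$. For $s_0$ large this gives
\begin{equation}\label{almost}
c|df|\le|d\Psi_b|\le C|df|,\qquad |\db\Psi_b|^2\le C\,h_{\zeta\overline\zeta}.
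\end{equation}

Let $\chi\ge0$ be smooth, not identically zero, with compact support in $(s_0,\infty)$. Put
$$I(r)=\int_{\mathbb R}db\int_{\Delta_r}\chi(h+b)\,\Psi_b^*dd^c\psi .$$
Only a fixed compact subset of $D$ is involved, and for each $\zeta$ only an interval of values $b$ of fixed length. The strict plurisubharmonicity of $\psi$, together with (\ref{small}) and (\ref{almost}), gives
$$I(r)\ge c_\chi\mathcal A-C\ell,\qquad c_\chi>0 .$$

We now apply Stokes' theorem twice, using $\Psi_b^*d^c\psi=d^c(\psi\circ\Psi_b)+O(|\db\Psi_b|)$. The boundary terms and the term containing $dd^ch$ contribute $O(\ell)$. The term containing $|dh||\db\Psi_b|$ contributes $O(\sqrt{\mathcal A\ell})$, by Cauchy--Schwarz. After the substitution $s=h+b$ we obtain
$$I(r)=\int_{\Delta_r}\Bigl(\int\chi''(s)\,\psi(y_s(f))\,ds\Bigr)dh\wedge d^ch+O\bigl(\ell+\sqrt{\mathcal A\ell}\bigr).$$

The measures $\mathcal A^{-1}f_*(dh\wedge d^ch|_{\Delta_r})$ on $\partial D$ have bounded mass. Let $m$ be a weak limit along our sequence of radii, and put
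$$Y(s)=\int\psi(y_s(x))\,dm(x).$$
We have shown that $\int\chi''Y\,ds\ge c_\chi>0$ for every $\chi$ as above. So $Y$ is convex on $(s_0,\infty)$ and is not identically zero. But $Y\le0$ and $Y(s)\to0$ as $s\to\infty$, which for a convex function forces $Y\equiv0$. This is a contradiction. \hfill$\Box$

\smallskip
\noindent{\bf Proof of Theorem \ref{main}}. The implications $2\Rightarrow1$ and $3\Rightarrow4$ are clear. Theorem \ref{conv} gives $1\Rightarrow3$. Theorems \ref{dich} and \ref{C1} give $4\Rightarrow2$. \hfill$\Box$

\begin{remark}{\rm
Ohsawa's example \cite{O} is of the following type. In $(\C^*/2^{\mathbb Z})\times\PP^1$ let $D=\{([\zeta],w):w\in\C,\ \re\zeta w>0\}$. The map $([\zeta],w)\mapsto(w,[\zeta w])$ identifies $D$ with the product of $\C^*$ and an annulus. So $D$ is Stein but not hyperconvex. Its boundary is real-analytic and contains the elliptic curve $\{w=0\}$, in agreement with Theorem \ref{main}.}
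\end{remark}

\section{Flag spaces.}

Let $M=G/P$, where $G$ is semisimple and $P$ is parabolic. A subalgebra strictly containing $\mathfrak h_x$ is again parabolic. So the orbit $Jx$ in alternative II of Theorem \ref{dich} is itself a flag manifold of positive dimension. We show that in this setting the phenomenon in the last remark does not occur.

\begin{theorem}\label{flag}
Let $D\ne M$ be a pseudoconvex domain with $C^1$ boundary in a flag manifold. The following are equivalent:
\begin{enumerate}
\item $D$ is Stein;
\item $D$ contains no rational curve;
\item $D$ has a Diederich--Forn\ae ss function.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof}. If $\psi$ is as in 3, then $-\log(-\psi)$ is a strictly plurisubharmonic exhaustion. So $3\Rightarrow1\Rightarrow2$.

Suppose that 3 fails. By Theorems \ref{dich} and \ref{C1}, $\overline D$ contains a flag manifold of positive dimension. Hence there is a nonconstant holomorphic map $f:\PP^1\to\overline D$. By Lemma \ref{local}, its image lies in $D$ or in $\partial D$. In the second case the map $a$ of Lemma \ref{conormal} is constant, since $\PP^1$ is compact. Then $\nu\circ f$ is a constant vector $\nu_0$, and $\exp(\varepsilon\nu_0)f$ is a rational curve in $D$ for small $\varepsilon>0$. In both cases 2 fails. \hfill$\Box$

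\begin{theorem}\label{grass}
Suppose that $P$ is maximal, as it is for Grassmannians and for quadrics of dimension at least $3$. Let $D\subset M$ be a pseudoconvex domain with $\overline D\ne M$.
\begin{enumerate}
\item There is a continuous function $u$ on $D$ with $i\partial\db u\ge c\,\omega$ and $|u|\le C(1+|\log\delta|)$.
\item If $\partial D$ is Lipschitz, then $D$ is hyperconvex.
\item If $\partial D$ is of class $C^1$, then $D$ has a Diederich--Forn\ae ss function.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof}. By maximality, alternative II would give $J=G$ and $\overline D=M$. So I holds. Now apply Lemma \ref{loc} and Theorems \ref{lip} and \ref{C1}. \hfill$\Box$

\begin{remark}{\rm
For Lipschitz domains in $\PP^n$, Harrington's theorem \cite{H2} gives faster decay than Theorem \ref{lip}. We do not know whether the rate in Theorem \ref{lip} can be improved in other homogeneous spaces. We make no claim for boundaries below Lipschitz regularity, apart from Theorem \ref{dich} and the first part of Theorem \ref{grass}.}
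\end{remark}

\end{document}
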